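\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ot}{\otimes}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Automorphisms of right-angled Coxeter groups]{Automorphism groups of right-angled Coxeter groups are virtually residually torsion-free nilpotent}
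\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the automorphism group and the outer automorphism group of a right-angled Coxeter group, and more generally of a graph product of finite groups, are virtually residually torsion-free nilpotent. In particular, they are virtually bi-orderable. For a free product of at least two freely indecomposable groups, none of them infinite cyclic, we show that the automorphism group has this property exactly when the holomorph of each factor has it. The proof embeds the group into a path algebra, and realizes a finite index group of automorphisms by substitutions and gauge transformations which are tangent to the identity.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}
A group is \emph{residually torsion-free nilpotent} (RTFN) if each of its non-trivial elements survives in a torsion-free nilpotent quotient. Such a group is bi-orderable, and its non-trivial finitely generated subgroups all map onto $\Z$. Free groups are RTFN by a theorem of Magnus~\cite{Magnus1935}, and so are right-angled Artin groups~\cite{DuchampKrob}. Coxeter groups are virtually RTFN, because they virtually embed into right-angled Artin groups~\cite{HaglundWise}.

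Part of this passes to automorphism groups. For a free group $F_n$, the Torelli subgroups of $\Aut(F_n)$ and $\Out(F_n)$, which are the kernels of the action on homology, are RTFN~\cite{Andreadakis,BassLubotzky}. Toinet~\cite{Toinet} and Wade~\cite{Wade} extended this to right-angled Artin groups. These subgroups have infinite index in general, and this cannot be repaired: for $n\geq 5$ the group $\Aut(F_n)$ has property (T)~\cite{KNO,KKN}, so none of its finite index subgroups is RTFN.

Let now $W$ be a right-angled Coxeter group. The basic example is the free product $W_n$ of $n$ groups of order $2$, whose automorphism group embeds into $\Aut(F_{n-1})$ for $n\geq3$~\cite{Muhlherr}. Carette~\cite{Carette} proved that $\Out(W)$ is residually finite and virtually torsion-free, in fact for every finitely generated Coxeter group. Ferov~\cite{Ferov} proved, under a condition on the central vertices, that the outer automorphism group of a graph product of finitely generated residually $p$ groups is virtually residually $p$. For $W$ this gives the single prime $p=2$. He also obtained bi-orderability of some Torelli groups when the vertex groups are RTFN, which excludes torsion. Sale and Susse~\cite{SaleSusse} showed that $\Out(W)$ is large or virtually abelian.

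These results leave open whether $\Aut(W)$ and $\Out(W)$ are virtually RTFN, like $W$ itself, or whether they behave like $\Aut(F_n)$. To our knowledge, even virtual bi-orderability was not known for the family $\Aut(W_n)$. We answer this question.

\begin{thm}\label{thm:intro}
Let $G$ be a graph product of finitely many finite groups, for instance a right-angled Coxeter group. Then $\Aut(G)$ and $\Out(G)$ are virtually RTFN.
\end{thm}

The method applies to arbitrary vertex groups. It yields an exact criterion for free products without infinite cyclic factors (Corollary~\ref{cor:free}). It does not cover Coxeter groups which are not graph products of the kind considered here, and we make no claim about them.

Let us recall how the classical argument goes. The Magnus expansion embeds $F_n$ into a ring of non-commutative power series. An automorphism of $F_n$ becomes a substitution of the variables, whose linear part is the action on homology. When the linear part is the identity, the substitution is unipotent modulo each power of the augmentation ideal.

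One cannot simply apply this to a torsion-free subgroup of finite index of $W$. For instance, $\Aut(W_n)$ acts on the homology of the even subgroup $F_{n-1}\subset W_n$ through a finite index subgroup of $\GL_{n-1}(\Z)$. Instead, we keep the torsion and expand around a representation with finite image. There are three steps.
\begin{enumerate}
\item We let each vertex group act by generalized reflections, with a Gram matrix whose entries are free non-commuting variables, one for each ordered pair of distinct non-adjacent vertices. This representation is faithful (Section~\ref{sec:magnus}).
\item An automorphism which conjugates each vertex group transforms it into a representation of the same shape, up to a gauge transformation. It therefore induces a substitution of the entries of the Gram matrix.
\item The linear part of the substitution only involves two vertices at a time. Two conjugates of the factors of a free product generate it only if they are in standard position (Section~\ref{sec:position}). This forces the linear part to be trivial on a finite index subgroup (Sections~\ref{sec:gauge} and~\ref{sec:index}).
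\end{enumerate}

The representation in the first step is a generic form of the Tits representation; for linear representations of graph products, see~\cite{HsuWise}. Letting braids act on the entries of a generic Gram matrix is an old idea, which goes back to Magnus~\cite{Magnus1980} and Humphries~\cite{Humphries}. A non-commutative version of it underlies the cord algebra of Ng~\cite{Ng}. The passage from $\Aut$ to $\Out$ in Theorem~\ref{thm:intro} uses the argument of Carette~\cite{Carette}.

\subsection{Notation}
Let $\Gamma$ be a finite simplicial graph with non-empty vertex set $S$. Two vertices are said to be \emph{apart} if they are distinct and not adjacent. We write $\lk v$ for the set of neighbours of $v$, and $\st v=\lk v\cup\{v\}$.

Let $(G_v)_{v\in S}$ be non-trivial groups. Their \emph{graph product} $G$~\cite{Green} is the quotient of their free product by the relations $[G_v,G_w]=1$ for $v,w$ adjacent. Right-angled Coxeter groups correspond to $G_v=\Z/2$.

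For $A\subset S$, let $G_A\subset G$ be the subgroup generated by the $G_v$ with $v\in A$. It is the graph product over the subgraph spanned by $A$. Killing the other vertex groups defines a retraction $r_A:G\to G_A$, and we set $\pi_v=r_{\{v\}}$. Since $r_Ar_{A'}=r_{A\cap A'}$, one has $G_A\cap G_{A'}=G_{A\cap A'}$.

The \emph{holomorph} of a group $L$ is $\Hol(L)=L\rtimes\Aut(L)$. Tensor products are taken over $\Q$.

\section{Statement of the results}
We first state a general theorem which produces RTFN groups of automorphisms. The other results are obtained from it by checking that these groups have finite index.

\subsection{Unipotent automorphisms of a graph product}
\begin{defi}
A \emph{filtered group} is a group $L$ together with subspaces $\Q L=F^0\supset F^1\supset\cdots$ of its group algebra such that $F^iF^j\subset F^{i+j}$ and $\bigcap_iF^i=0$. We then set
\begin{align*}
H(L)&=\{h\in L\ |\ h-1\in F^1\},\\
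\Theta(L)&=\{\theta\in\Aut(L)\ |\ \theta(x)-x\in F^{i+1}\text{ for all }i\geq0,\ x\in F^i\}.
\end{align*}
\end{defi}

An element $\theta\in\Theta(L)$ acts as the identity on the associated graded space, so that $\theta(x)\in F^i$ if and only if $x\in F^i$. It follows that $\Theta(L)$ is a subgroup of $\Aut(L)$, and that it preserves the normal subgroup $H(L)$. Every group has the \emph{trivial filtration} $F^1=0$, for which $H(L)$ and $\Theta(L)$ are trivial.

Assume that each $G_v$ is filtered. Write $H_v=H(G_v)$, $\Theta_v=\Theta(G_v)$ and
\[
N=\{g\in G\ |\ \pi_v(g)\in H_v\text{ for all }v\in S\}.
\]
Let $T$ be the set of those $\varphi\in\Aut(G)$ for which there are $k_v\in N$ and $\theta_v\in\Theta_v$ $(v\in S)$ such that
\begin{equation}\label{eq:form}
\varphi(x)=k_v\,\theta_v(x)\,k_v^{-1}\qquad\text{for all }x\in G_v.
\end{equation}

\begin{thm}\label{thm:unipotent}
The set $T$ is an RTFN subgroup of $\Aut(G)$.
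\end{thm}

The case of trivial filtrations already requires no hypothesis at all on the groups $G_v$. Then $N$ is the kernel of $G\to\prod_vG_v$, and $T$ consists of the automorphisms which agree on each vertex group with conjugation by an element of this kernel.

\subsection{Finite vertex groups}
The following is a more precise form of Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:finite}
Assume that the groups $G_v$ are finite, and give them the trivial filtration. Then $T$ has finite index in $\Aut(G)$, and a finite index subgroup of $\Out(G)$ embeds into $T$. Moreover, $T$ embeds into a product of groups of upper unitriangular integer matrices.
\end{thm}

\begin{cor}\label{cor:finite}
Let $G$ be a graph product of finitely many finite groups, and let $E$ be $\Aut(G)$ or $\Out(G)$.
\begin{enumerate}[(a)]
\item Some finite index subgroup of $E$ is bi-orderable, and is residually a finite $p$-group for all primes $p$ simultaneously.
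\item Let $L$ be a finitely generated group whose finite index subgroups all have finite abelianization. Then every morphism $L\to E$ has finite image.
\end{enumerate}
\end{cor}

Part (b) applies to all groups with property (T). Thus, although $\Aut(W_n)$ embeds into $\Aut(F_{n-1})$, no finite index subgroup of $\Aut(F_m)$ with $m\geq5$ embeds into any $\Aut(W_n)$.

\subsection{Arbitrary vertex groups}
Let $\Aut^c(G)$ be the group of automorphisms which map each $G_v$ onto a conjugate of itself.

\begin{thm}\label{thm:holomorph}
Assume that $\st v\neq S$ for every $v\in S$. Then $\Aut^c(G)$ is virtually RTFN if and only if $\Hol(G_v)$ is virtually RTFN for every $v\in S$.
\end{thm}

\begin{cor}\label{cor:free}
Let $G=G_1*\dots*G_n$ with $n\geq2$, where each $G_i$ is non-trivial, freely indecomposable and not infinite cyclic. Then $\Aut(G)$ is virtually RTFN if and only if each $\Hol(G_i)$ is. In that case, $\Out(G)$ is virtually RTFN as well.
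\end{cor}

\begin{rmk}
If $L$ has trivial centre and $\Out(L)$ is finite, then $\Hol(L)$ contains $L\rtimes\Inn(L)\cong L\times L$ with finite index. By Mostow rigidity and~\cite{Agol}, the criterion therefore holds for any free product of finite groups and of fundamental groups of closed hyperbolic $3$-manifolds.

It fails as soon as one factor is $\Z^2$. Indeed, a finite index subgroup of $\Hol(\Z^2)$ contains a subgroup $m\Z^2\rtimes\langle M\rangle$ with $M$ a hyperbolic matrix, and $m\Z^2$ has finite image in each nilpotent quotient of it. Finally, the example of $\Aut(F_n)$ shows that infinite cyclic factors have to be excluded.
\end{rmk}

\section{Relative position of vertex groups}\label{sec:position}
This section collects the facts about $G$ that we need. The first two are well known, and we include their short proofs. They rest on the decomposition
\begin{equation}\label{eq:amalgam}
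G=G_{S\smallsetminus\{v\}}*_{G_{\lk v}}G_{\st v},
\end{equation}
which is read off from the presentation of $G$, and on the action of $G$ on the corresponding tree~\cite{Serre}.

\begin{lem}\label{lem:normalizer}
Let $x\in G_v$ be non-trivial and let $g\in G$. If $gxg^{-1}\in G_v$, then $g\in G_{\st v}$. In particular, the normalizer of $G_v$ is $G_{\st v}=G_v\times G_{\lk v}$.
\end{lem}
\begin{proof}
We may assume that $\st v\neq S$. Let $o$ be the vertex of the tree with stabilizer $G_{\st v}$. The edge stabilizers are conjugates of $G_{\lk v}$, so they lie in $\ker\pi_v$. Hence a non-trivial element of $G_v$ fixes no edge, and $o$ is its only fixed vertex. As $gxg^{-1}$ fixes $go$, we get $go=o$.
\end{proof}

\begin{lem}\label{lem:finitesub}
If the groups $G_v$ are finite, then $G$ has finitely many conjugacy classes of finite subgroups.
\end{lem}
\begin{proof}
If $\Gamma$ is complete, then $G$ is finite. Otherwise choose $v$ with $\st v\neq S$. A finite subgroup fixes a vertex of the tree, so it is conjugate into $G_{S\smallsetminus\{v\}}$ or $G_{\st v}$. We conclude by induction on $|S|$.
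\end{proof}

\begin{prop}\label{prop:position}
Let $\varphi\in\Aut(G)$ and $(k_u)_{u\in S}$ be such that $\varphi(G_u)=k_uG_uk_u^{-1}$ for all $u$. Let $v,w\in S$ and $d=k_v^{-1}k_w$.
\begin{enumerate}[(a)]
\item If $v$ and $w$ are adjacent, then $d\in G_{\st v}\,G_{\st w}$.
\item If $v$ and $w$ are apart, then $r_{\{v,w\}}(d)=\pi_v(d)\,\pi_w(d)$ in $G_v*G_w$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The groups $\varphi(G_v)$ and $\varphi(G_w)$ commute, hence so do $G_v$ and $dG_wd^{-1}$. By Lemma~\ref{lem:normalizer}, $dG_wd^{-1}\subset G_{\st v}$. Put $x=r_{\st v}(d)$. Since $G_w\subset G_{\st v}$, for every $y\in G_w$ we have
\[
dyd^{-1}=r_{\st v}(dyd^{-1})=xyx^{-1}.
\]
Thus $x^{-1}d$ centralizes $G_w$, and it belongs to $G_{\st w}$ by the same lemma.

(b) Let $\bar d=r_{\{v,w\}}(d)$. As $\varphi$ is surjective, the groups $k_uG_uk_u^{-1}$ generate $G$. Applying $r_{\{v,w\}}$ and conjugating, we find that $G_v$ and $\bar dG_w\bar d^{-1}$ generate $G_v*G_w$.

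Write $\bar d=xd'y$ with $x\in G_v$ and $y\in G_w$, where $d'$ is either trivial or a reduced word which starts with a letter of $G_w$ and ends with a letter of $G_v$. Then $G_v$ and $d'G_wd'^{-1}$ generate $G_v*G_w$ too.

Suppose that $d'\neq1$. For $h\in G_w\smallsetminus\{1\}$, the word $d'hd'^{-1}$ is reduced, has length at least $5$, and starts and ends with letters of $G_w$. So every alternating product of such words and of non-trivial elements of $G_v$ is reduced as written. No such product is a single letter of $G_w$, which is a contradiction. Hence $\bar d=xy$, and applying $\pi_v$ and $\pi_w$ identifies $x$ and $y$.
\end{proof}

\section{A Magnus expansion}\label{sec:magnus}
From now on each $G_v$ is a filtered group. We attach a filtered algebra $\cA$ to these data, and embed $G$ into its group of units.

\subsection{The path algebra}
Let $B_v=\Q G_v$, and denote its unit by $e_v$. A \emph{path} of length $m\geq0$ is a sequence $p=(v_0,\dots,v_m)$ in $S$ whose consecutive terms are apart. Set
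\[
B_p=B_{v_0}\ot\dots\ot B_{v_m},\qquad\cA=\bigoplus_pB_p.
\]
The product of $b_0\ot\dots\ot b_m\in B_p$ and $b'_0\ot\dots\ot b'_l\in B_{p'}$ is defined to be
\[
b_0\ot\dots\ot b_{m-1}\ot b_mb'_0\ot b'_1\ot\dots\ot b'_l
\]
if $p'$ starts at the last vertex of $p$, and $0$ otherwise. This makes $\cA$ an associative algebra, graded by the length of paths. The $e_v$ are orthogonal idempotents whose sum is the unit of $\cA$.

For $v,w$ apart, let $a_{vw}=e_v\ot e_w\in B_{(v,w)}$. Then
\begin{equation}\label{eq:monomial}
b_0\ot\dots\ot b_m=b_0\,a_{v_0v_1}\,b_1\cdots a_{v_{m-1}v_m}\,b_m.
\end{equation}
Let $F^n\cA$ be the span of the tensors~\eqref{eq:monomial} with $b_j\in F^{i_j}B_{v_j}$ and $m+i_0+\dots+i_m\geq n$. Clearly $F^0\cA=\cA$ and $F^n\cA\cdot F^l\cA\subset F^{n+l}\cA$.

\begin{lem}\label{lem:separated}
One has $\bigcap_nF^n\cA=0$.
\end{lem}
\begin{proof}
The filtration is compatible with the decomposition into the spaces $B_p$. Let $z\in B_p$ be non-zero, and choose finite dimensional subspaces $E_j\subset B_{v_j}$ such that $z\in E_0\ot\dots\ot E_m$. There is an $i\geq1$ such that $E_j\cap F^iB_{v_j}=0$ for all $j$. The image of $z$ in $\bigotimes_jB_{v_j}/F^iB_{v_j}$ is then non-zero. On the other hand, $B_p\cap F^n\cA$ maps to zero in this space as soon as $n>m+(m+1)(i-1)$.
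\end{proof}

\subsection{The expansion}
Define the \emph{generic Gram matrix}
\[
\Omega=1+\sum_{v,w\text{ apart}}a_{vw}\in\cA,
\]
where the sum runs over ordered pairs. Its entries are
\begin{equation}\label{eq:gram}
e_v\Omega e_w=\begin{cases}e_v&\text{if }v=w,\\0&\text{if $v,w$ are adjacent},\\a_{vw}&\text{if $v,w$ are apart}.\end{cases}
\end{equation}

\begin{prop}\label{prop:rho}
There is a group morphism $\rho:G\to\cA^\times$ such that
\[
\rho(g)=1+(g-e_v)\Omega\qquad\text{for }g\in G_v.
\]
It has the following properties.
\begin{enumerate}[(a)]
\item For $x\in G_{\st v}$, one has $\rho(x)e_v=\pi_v(x)$ and $e_v\Omega\rho(x)=\pi_v(x)\Omega$.
\item $\rho(N)\subset1+F^1\cA$.
\end{enumerate}
\end{prop}
\begin{proof}
For $g,h\in G_v$, equation~\eqref{eq:gram} gives $(g-e_v)\Omega(h-e_v)=(g-e_v)(h-e_v)$. Hence $\rho(g)\rho(h)=\rho(gh)$, and the identity element is sent to $1$. If $g\in G_v$ and $h\in G_w$ with $v,w$ adjacent, then $(g-e_v)\Omega(h-e_w)$ and $(h-e_w)\Omega(g-e_v)$ vanish, so $\rho(g)$ and $\rho(h)$ commute. Thus $\rho$ is well defined.

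The formulas in (a) follow from~\eqref{eq:gram} when $x$ lies in $G_v$, or in $G_u$ with $u\in\lk v$. They are preserved under products, since $\pi_v(x)=e_v\pi_v(x)e_v$.

Finally, the component of length $0$ of $\rho(g)$ is $\sum_v\pi_v(g)$ for every $g\in G$, as one checks on the vertex groups. This implies (b).
\end{proof}

\begin{prop}\label{prop:faithful}
The morphism $\rho$ is injective.
\end{prop}
\begin{proof}
Let $g\neq1$, and write $g=g_1\cdots g_l$ with $g_i\in G_{u_i}\smallsetminus\{1\}$ and $l$ minimal. Then:
\begin{equation}\label{eq:reduced}
\text{if $i<j$ and $u_i=u_j$, there is $k$ with $i<k<j$ and $u_k,u_i$ apart.}
\end{equation}
Indeed, otherwise two letters from the same vertex group could be moved next to each other and merged.

Set $x_i=g_i-e_{u_i}$, which is non-zero. Expanding the product gives $\rho(g)-1=\sigma\Omega$, where
\[
\sigma=\sum_{s\geq1}\ \sum_{i_1<\dots<i_s}x_{i_1}\Omega x_{i_2}\Omega\cdots\Omega x_{i_s}.
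\]
If $\sigma\neq0$, then $\sigma\Omega$ and $\sigma$ have the same component of lowest length. So it suffices to show that $\sigma\neq0$.

Call $i_1<\dots<i_s$ a \emph{chain} of size $s$ if $u_{i_j}$ and $u_{i_{j+1}}$ are equal or apart for each $j$. By~\eqref{eq:gram}, only chains contribute to $\sigma$, and a chain of size $s$ contributes to a path of length at most $s-1$.

Let $m$ be the largest size of a chain. In a chain of size $m$, consecutive vertices are apart, since otherwise~\eqref{eq:reduced} would allow us to insert an index. Such a chain therefore contributes the non-zero tensor
\[
x_{i_1}\ot\dots\ot x_{i_m}\in B_{(u_{i_1},\dots,u_{i_m})}.
\]
We claim that it is determined by the path $(u_{i_1},\dots,u_{i_m})$. Let $h(i)$ be the largest size of a chain ending at $i$. By maximality of $m$, we have $h(i_j)=j$. Moreover $h(i)<h(i')$ whenever $i<i'$ and $u_i=u_{i'}$. Hence $i_j$ is the only index $i$ with $h(i)=j$ and $u_i=u_{i_j}$, which proves the claim. The tensor above is thus a component of $\sigma$, and $\sigma\neq0$.
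\end{proof}

\section{Automorphisms, substitutions and gauge transformations}\label{sec:gauge}
Here we prove Theorem~\ref{thm:unipotent}. Fix $\varphi\in T$, and choose $k_v$ and $\theta_v$ as in~\eqref{eq:form}.

\subsection{The substitution}
For $v,w\in S$, set
\[
c_{vw}=e_v\,\Omega\,\rho(k_v^{-1}k_w)\,e_w\in e_v\cA e_w.
\]
These elements form a new Gram matrix, which has the same shape as $\Omega$ and agrees with it to first order.

\begin{prop}\label{prop:entries}
One has $c_{vv}=e_v$. If $v,w$ are adjacent, then $c_{vw}=0$. If $v,w$ are apart, then $c_{vw}-a_{vw}\in F^2\cA$.
\end{prop}
\begin{proof}
The first statement is clear. Let $d=k_v^{-1}k_w$, which lies in $N$.

Assume that $v,w$ are adjacent. By Proposition~\ref{prop:position}(a), $d=xy$ with $x\in G_{\st v}$ and $y\in G_{\st w}$. Proposition~\ref{prop:rho}(a) and~\eqref{eq:gram} then give
\[
c_{vw}=\pi_v(x)\,\Omega\,\pi_w(y)=0.
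\]

Assume now that $v,w$ are apart. Let $\cA'$ be the path algebra of the free product $G_v*G_w$, with Gram matrix $\Omega'$ and expansion $\rho'$. Let $P:\cA\to\cA'$ be the projection which kills $B_p$ whenever $p$ visits a vertex other than $v$ and $w$. It is a unital algebra morphism, it sends $\Omega$ to $\Omega'$, and $P\circ\rho=\rho'\circ r_{\{v,w\}}$.

Put $x=\pi_v(d)\in H_v$ and $y=\pi_w(d)\in H_w$. By Propositions~\ref{prop:position}(b) and~\ref{prop:rho}(a),
\[
P(c_{vw})=e_v\Omega'\rho'(x)\rho'(y)e_w=x\,\Omega'\,y=x\ot y.
\]
A path from $v$ to $w$ which visits a third vertex has length at least $2$. Hence $c_{vw}-x\ot y\in F^2\cA$. Finally,
\[
x\ot y-a_{vw}=(x-e_v)\ot y+e_v\ot(y-e_w)\in F^2\cA,
\]
because $x-e_v\in F^1B_v$ and $y-e_w\in F^1B_w$.
\end{proof}

Define a unital algebra endomorphism $\alpha$ of $\cA$ by
\[
\alpha(b_0\ot\dots\ot b_m)=\theta_{v_0}(b_0)\,c_{v_0v_1}\,\theta_{v_1}(b_1)\cdots c_{v_{m-1}v_m}\,\theta_{v_m}(b_m).
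\]
By Proposition~\ref{prop:entries},
\begin{equation}\label{eq:alphaOmega}
\alpha(\Omega)=\sum_{v,w\in S}c_{vw}.
\end{equation}
By the same proposition and the definition of $\Theta_v$, the map $\alpha$ changes each factor of~\eqref{eq:monomial} by a term lying one step deeper in the filtration. Therefore
\begin{equation}\label{eq:tangent}
\alpha(z)-z\in F^{n+1}\cA\qquad\text{for all }z\in F^n\cA.
\end{equation}

\begin{rmk}
For $W_n=\langle s_v\rangle$, one may replace each $B_v$ by its quotient in which $s_v=-e_v$. Then $\rho(s_v)=1-2e_v\Omega$ is a reflection. Consider the automorphism which conjugates $s_v$ by $s_w$ and fixes the other generators. The same recipe gives the substitution
\begin{align*}
a_{vw}&\mapsto-a_{vw},&a_{vu}&\mapsto a_{vu}-2a_{vw}a_{wu},\\
a_{wv}&\mapsto-a_{wv},&a_{uv}&\mapsto a_{uv}-2a_{uw}a_{wv}\qquad(u\neq v,w),
\end{align*}
the other variables being fixed. Its linear part is a diagonal matrix of signs. This is the source of the finiteness in Theorem~\ref{thm:finite}.
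\end{rmk}

\subsection{The gauge transformation}
Set
\[
U=\sum_{w\in S}\rho(k_w)e_w.
\]
Since the $k_w$ lie in $N$, Proposition~\ref{prop:rho}(b) shows that $U\in1+F^1\cA$. We extend $\rho$ and $\varphi$ linearly to the group algebra $\Q G$.

\begin{prop}\label{prop:gauge}
For every $\xi\in\Q G$, one has $\rho(\varphi(\xi))\,U=U\,\alpha(\rho(\xi))$.
\end{prop}
\begin{proof}
The elements $\xi$ which satisfy this identity form a subalgebra. So it is enough to take $\xi=g\in G_v$. The definition of $U$ and~\eqref{eq:alphaOmega} give
\[
Ue_v=\rho(k_v)e_v,\qquad e_v\Omega\rho(k_v)^{-1}U=e_v\,\alpha(\Omega).
\]
Let $b=\theta_v(g)-e_v$, so that $b=e_vbe_v$. Then
\begin{align*}
\rho(\varphi(g))\,U&=\rho(k_v)\,(1+b\,\Omega)\,\rho(k_v)^{-1}U\\
&=U+\rho(k_v)e_v\cdot b\cdot e_v\Omega\rho(k_v)^{-1}U\\
&=U\,\bigl(1+b\,\alpha(\Omega)\bigr)=U\,\alpha(\rho(g)).\qedhere
\end{align*}
\end{proof}

Let $J^n=\rho^{-1}(F^n\cA)\subset\Q G$. These ideals do not depend on $\varphi$.

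\begin{cor}\label{cor:graded}
For all $\varphi\in T$, $n\geq0$ and $\xi\in J^n$, one has $\varphi(\xi)-\xi\in J^{n+1}$.
\end{cor}
\begin{proof}
Work in the algebra $\cA/F^{n+1}\cA$. There $U-1$ is nilpotent, so $U$ is invertible. Moreover $U$ commutes with the image of $F^n\cA$. By Proposition~\ref{prop:gauge} and~\eqref{eq:tangent},
\[
\rho(\varphi(\xi))=U\alpha(\rho(\xi))U^{-1}=U\rho(\xi)U^{-1}=\rho(\xi)
\]
in this quotient.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unipotent}}
We first check that $T$ is a group. If $\varphi$ satisfies~\eqref{eq:form}, then
\begin{equation}\label{eq:projection}
\pi_v(\varphi(g))=\pi_v(k_v)\,\theta_v(\pi_v(g))\,\pi_v(k_v)^{-1}\qquad(g\in G),
\end{equation}
as one sees on the vertex groups. Hence $\varphi(N)=N$. If $\psi\in T$ is given by $(l_v,\eta_v)$, then $\varphi\psi$ is given by $(\varphi(l_v)k_v,\theta_v\eta_v)$. Similarly, $\varphi^{-1}$ is given by $(\varphi^{-1}(k_v)^{-1},\theta_v^{-1})$. So both belong to $T$.

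By Corollary~\ref{cor:graded}, the group $T$ acts on $V_n=\Q G/J^n$, and acts trivially on each $J^i/J^{i+1}$. Its image thus lies in $1+\mathfrak n$, where $\mathfrak n$ is the algebra of linear endomorphisms of $V_n$ which map $J^i/J^n$ into $J^{i+1}/J^n$ for all $i<n$. This is a $\Q$-algebra with $\mathfrak n^n=0$, so the group $1+\mathfrak n$ is torsion-free nilpotent.

Suppose that $\varphi\in T$ acts trivially on every $V_n$. Then for each $g\in G$ the element $\rho(\varphi(g))-\rho(g)$ lies in every $F^n\cA$. It vanishes by Lemma~\ref{lem:separated}, and Proposition~\ref{prop:faithful} gives $\varphi(g)=g$. Hence $T$ is RTFN. \qed

\begin{rmk}
The surjectivity of $\varphi$, used in Proposition~\ref{prop:position}(b), is essential. In $W_2=\langle s,t\rangle$, the endomorphism which fixes $s$ and conjugates $t$ by $(st)^2\in N$ has the form~\eqref{eq:form}. It sends $st$ to $(st)^{-3}$, and the conclusion of Corollary~\ref{cor:graded} fails for it.
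\end{rmk}

\section{Subgroups of finite index}\label{sec:index}
It remains to compare $T$ with the whole automorphism group.

\subsection{Finite vertex groups}
\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Here $N$ is the kernel of $G\to\prod_vG_v$, so it has finite index. As $G$ is finitely generated, it has finitely many subgroups of this index, and the stabilizer $\Aut_N(G)$ of $N$ has finite index in $\Aut(G)$.

By Lemma~\ref{lem:finitesub}, there are finitely many $G$-conjugacy classes of morphisms from a given finite group to $G$, hence finitely many $N$-conjugacy classes. The group $\Aut_N(G)$ permutes the $N$-conjugacy classes of morphisms $G_v\to G$ by composition. The elements which fix the class of the inclusion for every $v$ form a subgroup of finite index, and they lie in $T$ by definition. So $T$ has finite index.

For $\Out(G)$ we follow~\cite{Carette}. Let $\Delta\subset S$ span a maximal complete subgraph. The group $G_\Delta$ is finite. By Lemma~\ref{lem:normalizer}, its centralizer is contained in $\bigcap_{v\in\Delta}G_{\st v}=G_\Delta$, so it is finite too. Let $A\subset\Aut(G)$ be the subgroup which fixes $G_\Delta$ pointwise. Then $A\cap\Inn(G)$ is finite.

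The image of $A$ in $\Out(G)$ is the stabilizer of the conjugacy class of the inclusion $G_\Delta\to G$. It has finite index, again by Lemma~\ref{lem:finitesub}. Now $A\cap T$ has finite index in $A$, and it is torsion-free by Theorem~\ref{thm:unipotent}. It therefore maps isomorphically onto a finite index subgroup of $\Out(G)$.

Finally, $\cA/F^n\cA$ is finite dimensional, with a basis made of the tensors of group elements along paths of length less than $n$. The image of $\Z G$ under $\rho$ lies in the $\Z$-span of this basis. So the image of $\Z G$ in $V_n$ is a lattice, and it is preserved by $T$. In a basis of this lattice adapted to the subspaces $J^i/J^n$, the group $T$ acts by upper unitriangular integer matrices. We have seen that these actions separate the elements of $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
A group of upper unitriangular integer matrices is bi-orderable. It is residually a finite $p$-group for every $p$, by reduction modulo the powers of $p$. Both properties pass to products and to subgroups, which proves (a).

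For (b), a finite index subgroup $L'$ of $L$ maps into an RTFN subgroup of $E$. If its image were non-trivial, then $L'$ would have a non-trivial, finitely generated, torsion-free nilpotent quotient. It would then map onto $\Z$, contrary to the assumption.
\end{proof}

\subsection{Arbitrary vertex groups}
The filtrations that we need come from the following classical result.

\begin{thm}[{\cite{Jennings}, see also~\cite[Chap.~VI]{Passi}}]\label{thm:jennings}
If $\Lambda$ is an RTFN group and $I\subset\Q\Lambda$ is its augmentation ideal, then $\bigcap_iI^i=0$.
\end{thm}

\begin{lem}\label{lem:holomorph}
Let $L$ be a group such that $\Hol(L)$ is virtually RTFN. Then $L$ admits a filtration for which $H(L)\rtimes\Theta(L)$ has finite index in $\Hol(L)$.
\end{lem}
\begin{proof}
Choose a normal RTFN subgroup $\Lambda$ of finite index in $\Hol(L)$, and let $I$ be its augmentation ideal. Put $R=\Q\Hol(L)$ and $K^i=I^iR$. Since $\Lambda$ is normal, the $K^i$ are two-sided ideals with $K^iK^j\subset K^{i+j}$. Since $R$ is a free left $\Q\Lambda$-module, Theorem~\ref{thm:jennings} gives $\bigcap_iK^i=0$. Thus $F^i=K^i\cap\Q L$ makes $L$ a filtered group.

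Clearly $\Lambda\cap L\subset H(L)$. If $\theta\in\Lambda\cap\Aut(L)$ and $x\in F^i$, then in $R$
\[
\theta(x)-x=(\theta-1)x\theta^{-1}+x(\theta^{-1}-1)\in K^{i+1}.
\]
Hence $\Lambda\cap\Aut(L)\subset\Theta(L)$. So $H(L)$ has finite index in $L$, and $\Theta(L)$ has finite index in $\Aut(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holomorph}]
Let $\varphi\in\Aut^c(G)$. For each $v$, choose $k_v$ with $\varphi(G_v)=k_vG_vk_v^{-1}$. After multiplying it on the right by an element of $G_{\st v}$, we may assume that
\begin{equation}\label{eq:normalization}
\pi_u(k_v)=1\qquad\text{for all }u\in\st v.
\end{equation}
Define $\theta_v\in\Aut(G_v)$ by~\eqref{eq:form}. By Lemma~\ref{lem:normalizer}, two choices of $k_v$ satisfying~\eqref{eq:normalization} differ on the right by an element of $G_{\lk v}$. So $\theta_v$, and $\pi_w(k_v)$ for $w\notin\st v$, depend only on $\varphi$.

Formula~\eqref{eq:projection} remains valid, and now reads $\pi_w\circ\varphi=\theta_w\circ\pi_w$. If $\psi\in\Aut^c(G)$ has normalized data $(l_v,\eta_v)$, it follows that $(\varphi(l_v)k_v,\theta_v\eta_v)$ are normalized data for $\varphi\psi$. Therefore, for $v,w$ apart, the map
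\[
\lambda_{vw}:\Aut^c(G)\longrightarrow\Hol(G_w),\qquad\varphi\longmapsto\bigl(\pi_w(k_v)^{-1},\theta_w\bigr)
\]
is a group morphism.

Assume that each $\Hol(G_w)$ is virtually RTFN, and filter $G_w$ as in Lemma~\ref{lem:holomorph}. The intersection of the groups $\lambda_{vw}^{-1}(H_w\rtimes\Theta_w)$, over all pairs $v,w$ which are apart, has finite index in $\Aut^c(G)$. For $\varphi$ in this intersection, every $k_v$ lies in $N$ because of~\eqref{eq:normalization}. Every $\theta_w$ lies in $\Theta_w$, because each $w$ is apart from some $v$. So the intersection is contained in $T$, and it is RTFN by Theorem~\ref{thm:unipotent}.

Conversely, let $(a,\theta)\in\Hol(G_w)$. As $a$ commutes with $G_{\lk w}$, the decomposition~\eqref{eq:amalgam} at $w$ provides an endomorphism of $G$ which acts by $\theta$ on $G_w$ and by $g\mapsto a^{-1}ga$ on $G_{S\smallsetminus\{w\}}$. This assignment is multiplicative, so it defines a morphism $\Hol(G_w)\to\Aut^c(G)$. It is a section of $\lambda_{vw}$ for any $v$ apart from $w$. Thus $\Hol(G_w)$ embeds into $\Aut^c(G)$, and it is virtually RTFN if $\Aut^c(G)$ is.
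\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
By the Kurosh subgroup theorem~\cite{Serre}, every automorphism of $G$ permutes the conjugacy classes of the $G_i$. So $\Aut^c(G)$ has finite index in $\Aut(G)$, and the first statement is Theorem~\ref{thm:holomorph} for the graph without edges.

For this graph, the elements $k_i$ normalized by~\eqref{eq:normalization} are unique. Consider
\[
A=\{\varphi\in\Aut^c(G)\ |\ k_1=1,\ \pi_1(k_2)=1\}.
\]
It is a subgroup, being the intersection of the stabilizer of $G_1$ with $\lambda_{21}^{-1}(\Aut(G_1))$.

Composing $\varphi$ with conjugation by $g\in G$ replaces $k_i$ by $gk_i\pi_i(g)^{-1}$. The new $k_1$ is trivial exactly when $g=yk_1^{-1}$ with $y\in G_1$, and the new value of $\pi_1(k_2)$ is then $y\,\pi_1(k_2)$. So each outer class in $\Aut^c(G)$ contains exactly one element of $A$. Hence a finite index subgroup of $\Out(G)$ embeds into $\Aut(G)$, which gives the second statement.
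\end{proof}

\end{document}
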